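# Non-concentration of Patterson–Sullivan measures without transversality

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $G$ be a connected semisimple real algebraic group, with simple restricted roots $\Pi$, opposition involution $\mathrm i$ and Cartan projection $\mu$. For $\theta\subset\Pi$ put $\mathcal F_\theta=G/P_\theta$, and let $\mathcal F=\mathcal F_\Pi$. Throughout, $\Gamma<G$ is discrete and Zariski dense, with limit sets $\Lambda_\theta\subset\mathcal F_\theta$ and $\Lambda=\Lambda_\Pi$.

Let $\theta\neq\emptyset$ and $\psi\in\mathfrak a_\theta^*$. Write $\mu_\theta$ and $\sigma_\theta$ for the $\mathfrak a_\theta$-valued Cartan projection and Iwasawa cocycle. A probability measure $\nu$ on $\mathcal F_\theta$ is *$(\Gamma,\psi)$-conformal* if
$$\nu(\gamma E)=\int_E e^{-\psi(\sigma_\theta(\gamma,\xi))}\,d\nu(\xi)\qquad(\gamma\in\Gamma,\ E\text{ Borel}).$$
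It is of *divergence type* if $\sum_{\gamma\in\Gamma}e^{-\psi(\mu_\theta(\gamma))}=\infty$.

### Previous results

The group $\Gamma$ is *$\theta$-transverse* if it is regular ($\alpha(\mu(\gamma))\to\infty$ as $\gamma\to\infty$, for $\alpha\in\theta$) and antipodal (distinct points of $\Lambda_{\theta\cup\mathrm i\theta}$ are opposite). The best non-concentration theorem I know of is the following.

**Theorem (Kim–Oh [KO]).** *Let $\Gamma$ be virtually torsion-free and $\theta$-transverse, and let $\psi$ be $(\Gamma,\theta)$-proper. A $(\Gamma,\psi)$-conformal measure of divergence type supported on $\Lambda_\theta$ vanishes on every proper subvariety of $\mathcal F_\theta$.*

Earlier cases are due to Flaminio–Spatzier [FS] and Edwards–Lee–Oh [ELO]. A variant for Anosov groups that are not Zariski dense appears in [DKLZ, §6.4].

The Kim–Oh proof uses the uniqueness and ergodicity theorems for transverse groups of Canary–Zhang–Zimmer [CZZ]; see also [KOW]. Kim–Zimmer [KZ] recently extended those theorems to measures on $\mathcal F$, still for $\theta$-transverse $\Gamma$ and $\psi\in\mathfrak a_\theta^*$. For general Zariski dense groups there is the dichotomy of [BLLO], which concerns the stronger condition of divergence along a single direction.

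### New results

For simple $G$ we remove both regularity and antipodality. For $\alpha\in\Pi$, an *$\alpha$-panel* is a fibre of $\mathcal F\to\mathcal F_{\Pi\setminus\{\alpha\}}$. Put
$$J=\{\alpha:\Lambda\text{ contains an $\alpha$-panel}\},\qquad \theta_\Gamma=\Pi\setminus(J\cap\mathrm iJ).$$
By minimality, $\Lambda$ is a union of $\alpha$-panels for each $\alpha\in J$. Thus $\mathcal F_{\theta_\Gamma}$ is the smallest self-opposite flag variety from which $\Lambda$ is pulled back, and
$$\theta_\Gamma\ne\emptyset\iff\Lambda\ne\mathcal F .$$

Call a Borel set $S\subset\mathcal F_\theta$ *thin* if, near each of its points, it lies in the zero set of a non-zero real-analytic germ. Proper subvarieties and real-analytic submanifolds of positive codimension are thin.

**Theorem A.** *Let $\theta\neq\emptyset$, and assume one of the following:*

- *(a) $\Gamma$ is $\theta$-transverse;*
- *(b) $G$ is simple and $\theta=\theta_\Gamma$;*
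- *(c) $G$ is simple, $\mathrm i=\mathrm{id}$ and $\theta\subset\theta_\Gamma$.*

*Let $\nu$ be a $(\Gamma,\psi)$-conformal measure on $\mathcal F_\theta$ of divergence type. Then $\nu(S)=0$ for every thin set $S$. Moreover, $\nu$ is the only $(\Gamma,\psi)$-conformal measure on $\mathcal F_\theta$, it is ergodic, and it is supported on $\Lambda_\theta$.*

Case (a) contains the Kim–Oh theorem. It drops the assumptions on torsion, properness and support, and it allows analytic sets. Case (b) applies to **every** Zariski dense discrete subgroup of a simple group with $\Lambda\neq\mathcal F$.

**Theorem B.** *Let $G$ be simple and $\Lambda\ne\mathcal F$. Assume that $\mathrm i=\mathrm{id}$, or that $\theta_\Gamma=\Pi$, or that $\Gamma$ is $\theta$-transverse for some non-empty $\theta$. Then, for every $\psi\in\mathfrak a^*$, every $(\Gamma,\psi)$-conformal measure on $\mathcal F$ of divergence type vanishes on all proper subvarieties of $\mathcal F$.*

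In type $A_2$, the condition $\Lambda\neq\mathcal F$ forces $\theta_\Gamma=\Pi$. So we obtain:

**Corollary.** *Let $G$ be simple, with restricted root system not of type $A_n$ $(n\ge3)$, $D_{2k+1}$ $(k\geq2)$ or $E_6$. For every Zariski dense discrete $\Gamma<G$ with $\Lambda\ne\mathcal F$, every conformal measure on $\mathcal F$ of divergence type vanishes on all proper subvarieties.*

In the excluded types, if $\Gamma$ is not transverse and $\emptyset\ne\theta_\Gamma\ne\Pi$, we obtain the conclusion on $\mathcal F_{\theta_\Gamma}$ but not on $\mathcal F$. Section 6 gives non-transverse examples. It also shows that simplicity in Theorem B and the limit set hypothesis in Theorem A(c) cannot be omitted.

### Method

The main step is a rank rigidity statement (Section 4): if $G$ is simple and $\Lambda\neq\mathcal F$, then $\Gamma$ behaves like a rank one group near some pair of limit points. Section 3 shows that one such pair suffices.

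Several ingredients adapt known ideas. Lemma 2.1(ii) follows Abels–Margulis–Soifer [AMS]. Lemma 3.2 is a Bautin-type ideal argument. Lemma 4.2 is in the spirit of the Einsiedler–Katok high entropy method. The use of a subvariety of minimal dimension goes back to Furstenberg and also appears in [ELO, KO].

## 2. Preliminaries

Write $P=MAN$, and let $K$ be the maximal compact subgroup. Let $W$ be the Weyl group, with length $\ell$ and longest element $w_0$. For $I\subset\Pi$, the subgroup $W_I$ is generated by the reflections $s_\alpha$, $\alpha\in I$, and has longest element $w_I$.

Put $W(\theta)=W_{\Pi\setminus\theta}$, $P_\theta=L_\theta N_\theta$ and $P_\theta^-=L_\theta N_\theta^-$. Let $\Lambda_\theta^-$ be the limit set in $\mathcal F_\theta^-=G/P_\theta^-$. We identify $G/L_\theta$ with the set of opposite pairs in $\mathcal F_\theta\times\mathcal F_\theta^-$.

A *loxodromic* element is one of the form $b=gmag^{-1}$ with $m\in M$ and $\log a\in\operatorname{int}\mathfrak a^+$. Its attracting and repelling points are $b^+=gP$ and $b^-=gw_0P$. We use the same symbols for their images in $\mathcal F_\theta$ and $\mathcal F_\theta^-$. We need two facts due to Benoist [Be, §3.6].

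- Every non-empty closed invariant subset of $\mathcal F_\theta$ contains $\Lambda_\theta$, and $\Lambda_\theta$ is the image of $\Lambda$.
- The pairs $(b^+,b^-)$, for loxodromic $b\in\Gamma$, are dense in $\Lambda\times\Lambda$.

These have three consequences. First, a conformal measure charges every open set meeting $\Lambda_\theta$. Second, every non-empty relatively open subset of $\Lambda_\theta$ is Zariski dense, because finitely many translates of it cover $\Lambda_\theta$.

Third, $\Gamma$ is topologically transitive on $\Lambda\times\Lambda$. To move $O_1\times O_2$ so that it meets $O_3\times O_4$, choose $b$ with $b^+\in O_3$ and $b^-\in O_2$. Choose $\xi\in O_1$ opposite to $b^-$ and $\eta\in O_4$ opposite to $b^+$. Then use $b^n(\xi,b^{-n}\eta)=(b^n\xi,\eta)$.

**Limit maps.** Suppose $\gamma_n=c_n\exp(u_n)c_n'\in\Gamma$, where $c_n\to c$, $c_n'\to c'$, $u_n\in\mathfrak a^+$, and each $\alpha(u_n)$ converges in $[0,\infty]$. Let $I$ be the set of simple roots with finite limit. In exponential coordinates on the big cell, the $\exp(u_n)$ act by a convergent sequence of linear maps. Hence $\gamma_n$ converges, locally uniformly on a Zariski open dense subset of $\mathcal F_\theta$, to a regular map.

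For $\theta=\Pi$, the image of this map is Zariski open in $cPW_IP/P$. Applying the map to $\Lambda$ gives:
$$\Lambda\cap cPW_IP/P\ \text{ is Zariski dense in }\ cPW_IP/P.\tag{2.1}$$

A *box* is a product $U\times V$ of open sets meeting $\Lambda_\theta$ and $\Lambda_\theta^-$ respectively, with $\overline U\times\overline V\subset G/L_\theta$. Put
$$T(U,V)=\{\gamma\in\Gamma:\gamma U\subset U,\ \gamma^{-1}V\subset V\},\qquad \omega(\gamma)=e^{-\psi(\mu_\theta(\gamma))}.$$

**Lemma 2.1.** *Let $U\times V$ be a box and $T=T(U,V)$.*

*(i) We have $\sigma_\theta(\gamma,\xi)=\mu_\theta(\gamma)+O(1)$ uniformly for $\gamma\in T$ and $\xi\in U$. Hence $\nu(\gamma E)\asymp\omega(\gamma)\nu(E)$ for Borel $E\subset U$ and $(\Gamma,\psi)$-conformal $\nu$.*

*(ii) If $\sum_\Gamma\omega=\infty$, then $\sum_T\omega=\infty$.*

*Proof.* (i) Fix $\eta\in V$. Write $\eta=qP_\theta^-$ and $\gamma^{-1}\eta=q'P_\theta^-$ with $q,q'\in K$. Let $l$ be the Levi component of $q^{-1}\gamma q'\in P_\theta^-$. For $\xi\in U$ we have $\xi=q'n'P_\theta$ and $\gamma\xi=qnP_\theta$, with $n,n'$ in a fixed compact subset of $N_\theta^-$. Then $\gamma q'n'=qnl$, so
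$$\sigma_\theta(\gamma,\xi)=\sigma_\theta(l,P_\theta)+O(1).$$
Since $l$ does not depend on $\xi$, it suffices to prove the estimate at one point of $U$.

Write $\gamma=kak'$ with $a=\exp\mu(\gamma)$. By compactness of $K$, there is $\xi\in U$ with $k'\xi=nP_\theta$ and $n$ in a fixed compact subset of $N^-$. As $ana^{-1}$ is bounded, $\sigma_\theta(\gamma,\xi)=\mu_\theta(\gamma)+O(1)$.

(ii) Multiplying by elements of a finite set changes $\mu$ by a bounded amount. So it suffices to find a finite $F\subset\Gamma$ such that $F\gamma F$ meets $T$ for every $\gamma$.

If there is none, there is a sequence $\gamma_n$ such that, for all $f,f'\in\Gamma$, we have $f\gamma_nf'\notin T$ for large $n$. Pass to a subsequence along which $\gamma_n$ has a limit map $\phi$ on $\mathcal F_\theta$ and $\gamma_n^{-1}$ has a limit map $\phi^-$ on $\mathcal F_\theta^-$. Take a loxodromic $b\in\Gamma$ with $(b^+,b^-)\in U\times V$. The following are non-empty Zariski open conditions on $(f,f')\in G\times G$:

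- $f\phi(f'b^+)$ is defined and opposite to $b^-$;
- $f'^{-1}\phi^-(f^{-1}b^-)$ is defined and opposite to $b^+$.

Choose $f,f'\in\Gamma$ satisfying both. Since $b^m\overline U\to b^+$ and $b^{-m}\overline V\to b^-$, we get $b^mf\gamma_nf'b^m\in T$ for a fixed large $m$ and all large $n$. This is a contradiction. ∎

## 3. One aligned pair suffices

For $l\in L_\theta$ put
$$c(l)=\|\mathrm{Ad}(l)|_{\mathfrak n_\theta^-}\|=\|\mathrm{Ad}(l^{-1})|_{\mathfrak n_\theta}\|,$$
using the norm given by the Killing form and the Cartan involution.

**Definition.** A pair $gL_\theta\in\Lambda_\theta\times\Lambda_\theta^-$ is *aligned* if $\min\{c(l_n),c(l_n^{-1})\}\to0$ whenever $\gamma_n=g_nl_ng_n'^{-1}$ are distinct elements of $\Gamma$ with $l_n\in L_\theta$ and $g_n,g_n'\to g$.

In this section we assume that an aligned pair $gL_\theta$ exists, and we deduce the conclusions of Theorem A.

We use the Euclidean charts $X\mapsto g\exp(X)P_\theta$ on $\mathfrak n_\theta^-$ and $Y\mapsto g\exp(Y)P_\theta^-$ on $\mathfrak n_\theta$. Given centres $x_0,y_0$ and $r>0$, let $U_t,V_t$ be the open balls of radius $tr$ about them, and put $B_t=U_t\times V_t$.

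Call $\gamma$ a *contraction* if $\gamma$ is $\frac1{10}$-Lipschitz on $U_4$ and $\gamma^{-1}$ is $\frac1{10}$-Lipschitz on $V_4$, with values in the charts. Let $\Gamma_0$ be the kernel of the action of $\Gamma$ on $G/L_\theta$.

**Lemma 3.1.** *The group $\Gamma_0$ is finite. One can choose $x_0\in\Lambda_\theta$, $y_0\in\Lambda_\theta^-$ and $r$ so that $B_4$ is a box inside any prescribed neighbourhood of $gL_\theta$, with the following property. If $\gamma\in\Gamma\setminus\Gamma_0$ and $\gamma B_4\cap B_4\neq\emptyset$, then $\gamma$ or $\gamma^{-1}$ is a contraction.*

*Proof.* Suppose $q,q'$ are close enough to $g$ and $c(l)<1/40$. Then $qlq'^{-1}$ is $\frac1{10}$-Lipschitz on the unit ball of the first chart, and its inverse is so on the unit ball of the second.

Use alignment and a local section of $G\to G/L_\theta$. They give a small neighbourhood $B$ of $gL_\theta$ such that, with finitely many exceptions, $\gamma B\cap B\ne\emptyset$ implies that $\gamma$ or $\gamma^{-1}$ has this form. The exceptions include all of $\Gamma_0$.

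Each other exception has a proper subvariety as its fixed set. By Zariski density, some pair $(x_0,y_0)\in B$ of limit points is moved by all of these. Now take $r$ small. ∎

For $t\le3$ let $R_t$ be the set of contractions $h\in\Gamma$ with $hB_t\cap B_t\ne\emptyset$. The triangle inequality gives
$$hU_4\subset U_{t+1},\qquad h^{-1}V_4\subset V_{t+1}\qquad(h\in R_t).\tag{3.1}$$
We also have
$$\gamma^{-1}y_0,\ \gamma'^{-1}y_0\in V_t\ \text{ and }\ \gamma U_t\cap\gamma'U_t\ne\emptyset\ \Longrightarrow\ \gamma^{-1}\gamma'\in R_t\cup R_t^{-1}\cup\Gamma_0.\tag{3.2}$$
Indeed, for $\xi$ in the intersection, $\gamma^{-1}\gamma'$ sends $\gamma'^{-1}(\xi,y_0)\in B_t$ to $\gamma^{-1}(\xi,y_0)\in B_t$.

**Lemma 3.2.** *Let $f$ be a non-zero real-analytic germ at $0\in\mathbb R^d$, and let $A_k\in \mathrm{GL}_d(\mathbb R)$ tend to $0$. Along a subsequence, suitable scalar multiples of $f\circ A_k$ converge locally uniformly to a non-zero polynomial.*

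*Proof.* Write $f=\sum f_j$ with $f_j$ homogeneous of degree $j$. The polynomial ideal generated by all the $f_j$ is generated by some $f_0,\dots,f_m$. Let $\mathfrak b$ be the ideal these generate in the Noetherian local ring of convergent power series, and let $\mathfrak m$ be the maximal ideal.

By homogeneity, $f_j\in\mathfrak m\mathfrak b$ for $j>m$. So $\sum_{j>m}f_j$ lies in $\bigcap_N(\mathfrak m\mathfrak b+\mathfrak m^N)$, which equals $\mathfrak m\mathfrak b$ by Krull's intersection theorem. Thus
$$f=\sum_{j\le m}(1+\varepsilon_j)f_j,\qquad\varepsilon_j(0)=0.$$
Divide $f\circ A_k$ by $\max_{j\le m}\|f_j\circ A_k\|$. Along a subsequence the result converges to a sum of homogeneous polynomials of distinct degrees, not all zero. ∎

**Proposition 3.3.** *If an aligned pair exists, the conclusions of Theorem A hold.*

*Proof.* Let $\Sigma$ be the semigroup generated by $R_2$. By (3.1), each $\gamma\in\Sigma$ satisfies $\gamma U_4\subset U_3$ and $\gamma^{-1}V_4\subset V_3$. In particular $\Sigma\subset T(U_4,V_4)$. Write $|\gamma|$ for the Lipschitz constant of $\gamma$ on $U_4$.

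**Step 1: recurrence.** Put $E=U_2\setminus\bigcup_{h\in R_2}hU_2$. If $\gamma,\gamma'\in T(U_2,V_2)$ and $\gamma E$ meets $\gamma'E$, then (3.2) and the definition of $E$ force $\gamma^{-1}\gamma'\in\Gamma_0$. Hence
$$\sum_{\gamma\in T(U_2,V_2)}\nu(\gamma E)\le\#\Gamma_0,$$
and Lemma 2.1 gives $\nu(E)=0$.

So $U^*=U_2\setminus\Gamma E$ has full measure in $U_2$. By iteration, each $\xi\in U^*$ lies in $\gamma_kU_2$ for a sequence $\gamma_k\in\Sigma$ with $|\gamma_k|\le10^{-k}$.

**Step 2: a covering lemma.** *Every $\mathcal C\subset\Sigma$ has a subfamily $\mathcal C'$ such that the sets $\gamma U_2$, $\gamma\in\mathcal C'$, are disjoint and $\bigcup_{\mathcal C}\gamma U_2\subset\bigcup_{\mathcal C'}\gamma U_4$.*

Vitali's greedy selection gives a disjoint subfamily with the following property. For each $\gamma'\in\mathcal C$ there is $\gamma\in\mathcal C'$ with $\gamma U_2\cap\gamma'U_2\ne\emptyset$ and $|\gamma'|\le2|\gamma|$. Apply (3.2) with $t=3$ to $h=\gamma^{-1}\gamma'$. If $h^{-1}\in R_3$, then $|\gamma|\le|\gamma'|/10$, which is impossible. So $h\in R_3\cup\Gamma_0$, and $\gamma'U_2\subset\gamma U_4$.

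**Step 3: holes.** *If $S$ is thin and $\xi\in S\cap U^*$, there are $j\in\mathbb N$ and $\gamma_k\in\Sigma$ with $\xi\in\gamma_kU_2$, $|\gamma_k|\to0$ and*
$$\nu(\gamma_kU_4)\le j\,\nu(\gamma_kU_2\setminus S).\tag{3.3}$$

Take $\gamma_k$ from Step 1. Write $(\xi,y_0)=qL_\theta$ and $\gamma_k^{-1}(\xi,y_0)=q_kL_\theta\in B_3$. We may assume that $q_k$ converges. Then $\gamma_k=ql_kq_k^{-1}$ with $l_k\in L_\theta$. Since $|\gamma_k|\to0$, the linear maps $A_k=\mathrm{Ad}(l_k)|_{\mathfrak n_\theta^-}$ tend to $0$.

Let $f$ be a non-zero analytic germ at $\xi$ vanishing on $S$. We have
$$f(\gamma_kq_k\exp(X)P_\theta)=f(q\exp(A_kX)P_\theta).$$
By Lemma 3.2, along a subsequence, multiples of $f\circ\gamma_k$ converge uniformly on $U_2$ to a non-zero rational function. By Zariski density, this function is bounded away from zero on some open $O\subset U_2$ meeting $\Lambda_\theta$. So $\gamma_kO\cap S=\emptyset$ for large $k$. As $\nu(O)>0$, Lemma 2.1(i) gives (3.3).

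**Step 4: thin sets are null.** Let $C\subset S\cap U^*$ be compact, and let $C_j$ be the set of its points at which Step 3 holds with constant $j$. Given an open $O\supset C$, apply Step 2 to the $\gamma\in\Sigma$ that satisfy (3.3) and $\gamma U_2\subset O$. This gives
$$\nu(C_j)\le\sum_{\mathcal C'}\nu(\gamma U_4)\le j\sum_{\mathcal C'}\nu(\gamma U_2\setminus S)\le j\,\nu(O\setminus C).$$
Shrinking $O$ gives $\nu(C_j)=0$. Thus $\nu(S\cap U_2)=0$ for every thin $S$ and every $(\Gamma,\psi)$-conformal $\nu$.

If $\nu(S)>0$, the normalized restriction of $\nu$ to $\Gamma S$ would be a conformal measure vanishing on $U_2$. This is impossible, since $U_2$ meets $\Lambda_\theta$.

**Step 5: uniqueness.** Let $\nu'$ be another $(\Gamma,\psi)$-conformal measure. Lemma 2.1(i) gives $\nu(\gamma U_4)\le c\,\nu'(\gamma U_2)$ for all $\gamma\in\Sigma$, with $c$ independent of $\gamma$. By Steps 1 and 2, $\nu(C)\le c\,\nu'(O)$ for compact $C\subset U^*$ and open $O\supset C$. Hence no two $(\Gamma,\psi)$-conformal measures are mutually singular.

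If $\nu\ne\nu'$, the normalized positive and negative parts of $\nu-\nu'$ would be two mutually singular conformal measures. This proves uniqueness. Ergodicity follows by restricting $\nu$ to invariant sets. Finally, each point of $U^*$ is a limit of points $\gamma_kx_0\in\Lambda_\theta$. So $\nu(\Lambda_\theta)>0$, and therefore $\nu(\Lambda_\theta)=1$. ∎

## 4. Existence of aligned pairs

Define
$$\Omega=\{g\in G:gP,\ gw_0P\in\Lambda\},$$
$$D=\{w\in W:gwP\in\Lambda\text{ for all }g\in\Omega\},\qquad W_\Gamma=\{w\in W:\Omega w=\Omega\}.$$
Then $W_\Gamma$ is a subgroup containing $w_0$, and $W_\Gamma D=D$. Moreover,
$$w\in W_\Gamma\iff w,\ ww_0\in D\iff w,\ w_0ww_0\in D.\tag{4.1}$$
If $\mathrm i=\mathrm{id}$, then $w_0$ is central, so $D=W_\Gamma$.

Recall the Demazure product on $W$. For a simple reflection $s$, let $x*s$ be the longer of $x$ and $xs$. For a reduced word $y=s_1\cdots s_k$, put $x*y=x*s_1*\cdots*s_k$. This product is associative, and $P(x*y)P$ is the Zariski open Bruhat cell in $PxPyP$.

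**Lemma 4.1.**

*(i) There is $g_0\in\Omega$ such that*
$$\Lambda\subset\bigcup_{v\in D}g_0NvP/P\qquad\text{and}\qquad\Lambda\subset\bigcup_{v\in D}g_0N^-vP/P.$$

*(ii) If $w\in D$ and $gP\in\Lambda$, then $\Lambda$ meets $gNwP/P$ in a Zariski dense subset.*

*(iii) Both $D$ and $W_\Gamma$ are closed under $*$.*

*Proof.* (i) For $v\notin D$, the pairs $(gP,gw_0P)\in\Lambda\times\Lambda$ with $gvP\notin\Lambda$ form a non-empty open invariant set. It is dense, by topological transitivity. Choose a loxodromic $b=g_0mag_0^{-1}\in\Gamma$ with $(b^+,b^-)$ in all these sets.

As $k\to\infty$, the powers $b^{-k}$ contract $g_0NvP/P$ to $g_0vP$, and the powers $b^k$ contract $g_0N^-vP/P$ to the same point. So $\Lambda$ misses both cells when $v\notin D$.

(ii) The $n\in N$ with $gnw_0P\in\Lambda$ are Zariski dense in $N$. For these $n$ we have $gn\in\Omega$, so $gnwP\in\Lambda$.

(iii) Let $v,w\in D$. By (ii), $\Lambda$ is Zariski dense in $g_0vNwP/P$. It therefore meets $g_0P(v*w)P/P$, and (i) gives $v*w\in D$. Conjugation by $w_0$ preserves $*$, so the claim for $W_\Gamma$ follows from (4.1). ∎

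Put $J_0=J\cap\mathrm iJ$, so that $W_{J_0}=W(\theta_\Gamma)$.

**Lemma 4.2.** *Let $G$ be simple. If $I\subsetneq\Pi$ and $w_I\in W_\Gamma$, then $I\subset J_0$.*

*Proof.* Put $\tau=\Pi\setminus I$, $L=L_\tau$ and $\mathcal R=L/(L\cap P)$. For $g\in G$ define closed subsets of $\mathcal R$ by
$$X^+(g)=\{[l]:glP\in\Lambda\},\qquad X^-(g)=\{[l]:glw_Iw_0P\in\Lambda\}.$$
These are the fibres of $\Lambda$ over $gP_\tau$ and $gP_\tau^-$. The map $X^+$ is right $N_\tau$-invariant, the map $X^-$ is right $N_\tau^-$-invariant, and $X^\pm(gl)=l^{-1}X^\pm(g)$. Both $w_I$ and $w_{\mathrm iI}=w_0w_Iw_0$ lie in $D$. So by Lemma 4.1(ii), each $X^\pm(g)$ is empty or Zariski dense.

We claim:
$$X^+(g)\ne\emptyset\ \text{ and }\ X^-(g)\ne\emptyset\ \Longrightarrow\ X^+(g)=X^-(g).\tag{4.2}$$
By Zariski density, each point of either set is opposite in $\mathcal R$ to a point of the other. Write such a pair as $[l]\in X^+(g)$ and $[lw_I]\in X^-(g)$. Then $gl\in\Omega$, so $glw_I\in\Omega$. This says that $[lw_I]\in X^+(g)$ and $[l]\in X^-(g)$, which proves (4.2).

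Conjugate $\Gamma$ so that $e\in\Omega$. Put $X=X^\pm(e)$, and let $H<L$ be the stabilizer of $X$, a closed subgroup. Take $x\in N_\tau$ and $y\in N_\tau^-$ near $e$ with $xP_\tau^-\in\Lambda_\tau^-$ and $yP_\tau\in\Lambda_\tau$. Write
$$x^{-1}y=y'\,l\,x',\qquad y'\in N_\tau^-,\quad l=l(x,y)\in L,\quad x'\in N_\tau,$$
and put $g=yx'^{-1}=xy'l$. By (4.2),
$$X^+(g)=X^+(y)=X^-(y)=X,$$
$$X^-(g)=l^{-1}X^-(x)=l^{-1}X^+(x)=l^{-1}X.$$
One more application of (4.2) gives $l\in H$. For $x,y$ close enough to $e$, the element $l$ lies in the identity component $H^\circ$.

These pairs $(x,y)$ are Zariski dense in $N_\tau\times N_\tau^-$. So the Zariski closure of $H^\circ$ contains $l(x,y)$ whenever it is defined. Differentiate in $y$ at $e$, and then in $x$. This shows that the Lie algebra of the closure contains the projection $\mathfrak l_1$ of $[\mathfrak n_\tau,\mathfrak n_\tau^-]$ to $\mathfrak l$. Now $\mathfrak n_\tau^-+\mathfrak l_1+\mathfrak n_\tau$ is a non-zero ideal of the simple algebra $\mathfrak g$, so $\mathfrak l_1=\mathfrak l$.

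By Chevalley's theorem [Bo, §7.9], a connected linear Lie group and its Zariski closure have the same derived Lie algebra. Hence $\operatorname{Lie}H\supset[\mathfrak l,\mathfrak l]$, and $H$ is transitive on $\mathcal R$. So $X^+(e)=X^-(e)=\mathcal R$, which gives $I\subset J$ and $\mathrm iI\subset J$. ∎

**Proposition 4.3.** *If $G$ is simple, then $W_\Gamma=W(\theta_\Gamma)\cup W(\theta_\Gamma)w_0$.*

*Proof.* Let $\alpha\in J_0$. Then $\Lambda$ is a union of $\alpha$-panels and of $\mathrm i\alpha$-panels, so $s_\alpha\in W_\Gamma$. Thus $W_{J_0}\subset W_\Gamma$. Note that $w_0$ normalizes $W_{J_0}$. We may assume $J_0\neq\Pi$.

Let $v$ have minimal length in $W_\Gamma\setminus W_{J_0}$. Let $I$ be the set of simple roots occurring in a reduced word for $v$. The elements
$$x_1=v,\qquad x_2=v*v^{-1},\qquad x_3=v*v^{-1}*v,\quad\dots$$
lie in $W_\Gamma$ by Lemma 4.1(iii). They increase in $W_I$ and stabilize only when every $s_\alpha$, $\alpha\in I$, is a right descent. So they are eventually equal to $w_I$.

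Each new factor begins with the letter with which the previous factor ends, and that letter is absorbed. Hence $\ell(x_k^{-1}x_{k+1})<\ell(v)$. By minimality of $v$, we get $x_k^{-1}x_{k+1}\in W_{J_0}$ for all $k$. Therefore $w_I\in vW_{J_0}$.

If $I\ne\Pi$, Lemma 4.2 gives $v\in W_I\subset W_{J_0}$, a contradiction. So $v\in w_0W_{J_0}$, and $\ell(v)\ge\ell(w_0)-\ell(w_{J_0})$. Every other coset of $W_{J_0}$ has a representative of length less than $\ell(w_0)-\ell(w_{J_0})$. By minimality of $v$, the group $W_\Gamma$ contains no third coset. ∎

**Proposition 4.4.** *In each case of Theorem A, the pair $g_0L_\theta$ from Lemma 4.1(i) is aligned.*

*Proof.* Conjugate so that $g_0=e$. Let $\gamma_n=g_nl_ng_n'^{-1}$ be distinct, with $g_n,g_n'\to e$. It suffices to find a subsequence along which $c(l_n)\to0$ or $c(l_n^{-1})\to0$.

By the Cartan decomposition of $L_\theta$, we may assume that
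$$l_n=k_n\exp(wu_n)k_n'.$$
Here $k_n\to k$ and $k_n'\to k'$ in $K\cap L_\theta$, the element $w\in W$ is fixed, $u_n\in\mathfrak a^+$, and each $\alpha(u_n)$ converges in $[0,\infty]$. Let $I$ be the set of simple roots with finite limit. Discreteness gives $I\ne\Pi$. Let $w^-$ and $w^+=w^-w_I$ be the shortest and longest elements of $wW_I$.

By (2.1), $\Lambda$ is Zariski dense in $kwPW_IP/P$. A Zariski generic point of $wPW_IP/P$ lies in both $Nw^+P/P$ and $N^-w^-P/P$. As $k\in L_\theta$, the limit set meets both
$$P_\theta w^+P/P=NW(\theta)w^+P/P\qquad\text{and}\qquad P_\theta^-w^-P/P=N^-W(\theta)w^-P/P.$$
The same argument applies to $\gamma_n^{-1}$, whose associated coset is $wW_Iw_0$. By Lemma 4.1(i),
$$\text{each of the four cosets }\ W(\theta)w^\pm,\ \ W(\theta)w^\pm w_0\ \text{ meets }D.\tag{4.3}$$

We deduce that $w^\pm\in W(\theta)\cup W(\theta)w_0$.

- In case (a), put $\Theta=\theta\cup\mathrm i\theta$. Antipodality gives $D\subset W(\Theta)\cup W(\Theta)w_0$, and $W(\Theta)\subset W(\theta)$.
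- In case (b), we have $W(\theta)D=D$. So (4.3) and (4.1) give $w^\pm\in W_\Gamma$, and Proposition 4.3 applies.
- In case (c), Proposition 4.3 gives $D=W_\Gamma\subset W(\theta)\cup W(\theta)w_0$.

Suppose $w^+\in W(\theta)$. Every element of $wW_I$ is below $w^+$ in the Bruhat order, so $wW_I\subset W(\theta)$. Then $w\in W(\theta)$ and $I\cap\theta=\emptyset$, and
$$c(l_n)=\max_{\alpha\in\theta}e^{-\alpha(u_n)}\to0.$$
If $w^-\in W(\theta)w_0$, the same argument for the inverses gives $c(l_n^{-1})\to0$.

The remaining possibility is $w^-\in W(\theta)$ and $w^+\in W(\theta)w_0$. It implies $w_0\in W(\theta)W_I$. In case (a), regularity gives $I\cap\theta=\emptyset$, so $w_0\in W(\theta)$, which is false.

In cases (b) and (c), choose non-zero $\lambda,\lambda'\in\mathfrak a^+$ fixed by $W(\theta)$ and $W_I$ respectively. Then
$$\langle\lambda,\lambda'\rangle=\langle\lambda,w_0\lambda'\rangle=-\langle\lambda,\mathrm i\lambda'\rangle.$$
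This is impossible, because non-zero dominant vectors of an irreducible root system have positive inner product. ∎

Propositions 3.3 and 4.4 prove Theorem A.

## 5. Proof of Theorem B

If $\theta_\Gamma=\Pi$, apply Theorem A(b). Otherwise put $\Theta=\theta_\Gamma$ if $\mathrm i=\mathrm{id}$, and $\Theta=\theta\cup\mathrm i\theta$ in the remaining, transverse, case. In both cases $\Theta=\mathrm i\Theta\neq\emptyset$, the pair $g_0L_\Theta$ is aligned, and $D\subset W(\Theta)\cup W(\Theta)w_0$. Let $\pi:\mathcal F\to\mathcal F_\Theta$ be the projection.

Let $\mathcal X$ be the union of the compact orbits $L_\Theta vP_\Theta/P_\Theta$ over $v\notin W(\Theta)\cup W(\Theta)w_0$. By Lemma 4.1(i), $g_0\mathcal X$ misses $\Lambda_\Theta$. Apply Lemma 3.1 to $\Theta$, with $B_4$ so close to $g_0L_\Theta$ that
$$g\mathcal X\cap\Lambda_\Theta=\emptyset\qquad\text{whenever }gL_\Theta\in B_4.\tag{5.1}$$
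By (3.1), each $h\in R_1$ has a unique fixed point $h^+\in U_4$ and a unique fixed point $h^-\in V_4$. They lie in $U_2$ and $V_2$, and $h^+=\lim h^kx_0\in\Lambda_\Theta$.

**Lemma 5.1.** *If $h_1,h_2\in R_1$ and $h_1^-\ne h_2^-$, then $h_1^+$ and $h_2^+$ are opposite.*

*Proof.* Suppose first that $h_1^+=h_2^+=x$. By (3.2), the element $(h_1h_2)^{-1}h_2h_1$ lies in $R_3\cup R_3^{-1}\cup\Gamma_0$. It fixes $x$ with Jacobian determinant $1$, so it lies in $\Gamma_0$. Then $h_1^{-1}$ and $h_2^{-1}$ are commuting contractions of $V_4$. They have the same fixed point, a contradiction. So $h_1^+\neq h_2^+$.

Write $(h_1^+,h_1^-)=gL_\Theta$ and $h_1=glg^{-1}$. Then $c(l^k)\to0$, so conjugation by $l^{-k}$ contracts $N_\Theta$. Choose $v\in W$ with $h_2^+\in gN_\Theta L_\Theta vP_\Theta/P_\Theta$. The limit points $h_1^{-k}h_2^+$ accumulate on $gL_\Theta vP_\Theta/P_\Theta$. By (5.1), $v\in W(\Theta)\cup W(\Theta)w_0$. So $h_2^+$ is equal or opposite to $h_1^+$. ∎

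Now let $\nu$ be a conformal measure on $\mathcal F$ of divergence type, and suppose it charges a proper subvariety. Let $S$ be an irreducible subvariety of minimal dimension with $\nu(S)>0$. Then proper subvarieties of $S$ are null, so distinct $\Gamma$-translates of $S$ meet in null sets.

Let $H$ be the stabilizer of $S$ in $G$. It is a proper algebraic subgroup, with Lie algebra $\mathfrak h\neq\mathfrak g$. Put $\Delta=\Gamma\cap H$ and $Z=\operatorname{supp}(\nu|_S)$. Every non-empty relatively open subset of $Z$ has positive measure, so it is Zariski dense in $S$.

Choose a box $\tilde U\times\tilde V$ of type $\Pi$ projecting into $B_1$. Since $\overline{\Gamma Z}\supset\Lambda$, we may translate $S$ so that $Z$ meets $\tilde U$. Put
$$\mathcal Y=(Z\cap\tilde U)\times(\Lambda_\Pi^-\cap\tilde V).$$

**Step 1.** *Each non-empty open $O\subset\mathcal Y$ satisfies $hO\cap O\ne\emptyset$ for infinitely many $h\in\Delta$.*

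We may assume $O=E\times(\Lambda_\Pi^-\cap V')$, with $E$ open in $Z\cap \tilde U$ and $V'\subset\tilde V$ open. Suppose there are only $m$ such $h$. Fix $\eta\in\Lambda_\Pi^-\cap V'$.

Let $\gamma,\gamma'\in T(\tilde U,V')$ satisfy $\gamma\Delta=\gamma'\Delta$, and let $\xi\in\gamma E\cap\gamma'E$. Then $\gamma^{-1}\gamma'$ sends $\gamma'^{-1}(\xi,\eta)\in O$ to $\gamma^{-1}(\xi,\eta)\in O$. Sets $\gamma E$ from different cosets meet in null sets. So almost every point lies in at most $m$ of the sets $\gamma E$, and
$$\sum_{\gamma\in T(\tilde U,V')}\nu(\gamma E)\le m.$$
Since $\nu(E)>0$, this contradicts Lemma 2.1.

**Step 2.** *The set $\pi(S)$ contains two opposite points.*

Let $\eta\in\Lambda_\Theta^-\cap V_1$ be the image of a point of $\Lambda_\Pi^-\cap\tilde V$. Apply Step 1 to a set $O$ whose second factor projects into a small ball about $\eta$. After inverting if necessary, we get $h\in\Delta\cap R_1$ such that $h^{-1}$ sends a point of this ball into the ball. So $h^-$ can be made arbitrarily close to $\eta$. Also $h^+=\lim h^k\pi(\xi)\in\pi(S)$, for any $\xi\in Z\cap\tilde U$.

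Do this for two different points $\eta$, and apply Lemma 5.1.

**Step 3.** *If $gP\in S$, then $\mathrm{Ad}(g)\mathfrak n_\Theta\subset\mathfrak h$.*

By Step 1 and Baire's theorem, a residual set of $z\in\mathcal Y$ is *recurrent*, meaning that $h_nz\to z$ for some distinct $h_n\in\Delta$. Fix such a point $z=gMA$ and put $H'=g^{-1}Hg$. Write $h_n=g_nl_ng^{-1}$ with $g_n\to g$ and $l_n\in MA$. Then $H'l_n^{-1}\to H'$ in $H'\backslash G$.

Orbits of real algebraic actions are locally closed, and are therefore homeomorphic to the corresponding homogeneous spaces [Z, §§2.1, 3.1]. So $l_n=\varepsilon_nl_n'$ with $l_n'\in H'\cap MA$ and $\varepsilon_n\to e$. Thus $h_n$ differs from $gl_n'g^{-1}$ by a left factor tending to $e$.

For large $n$, one of $h_n^{\pm1}$ lies in $R_1$. Hence one of $(gl_n'g^{-1})^{\pm1}$ has derivative of norm at most $1/5$ at its fixed point $gP_\Theta$. By the Jordan decomposition, the logarithm of the $A$-component of $l_n'$ lies in $\operatorname{Lie}H'$. It follows that no root of $\mathfrak n_\Theta$ vanishes identically on
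$$\mathfrak a_z=\mathfrak a\cap\mathrm{Ad}(g^{-1})\mathfrak h.$$
This space is the Lie algebra of an algebraic subgroup of a split torus, so it has only countably many possible values.

By the Kuratowski–Ulam theorem, there is a dense set of $\xi=gP\in Z\cap\tilde U$ such that $(\xi,\eta)$ is recurrent for a residual set of $\eta$. Fix such a $\xi$, and write $(\xi,\eta)=gnMA$ with $n\in N$. Some value $\mathfrak a_1$ of $\mathfrak a_{(\xi,\eta)}$ occurs for a set of these $\eta$ that is somewhere dense in $\Lambda_\Pi^-$. It therefore occurs for a Zariski dense set of $n$.

Hence $\mathrm{Ad}(gn)\mathfrak a_1\subset\mathfrak h$ for all $n\in N$. Differentiating gives
$$\mathrm{Ad}(g)\mathfrak n_\Theta\subset\mathrm{Ad}(g)[\mathfrak n,\mathfrak a_1]\subset\mathfrak h.$$
The condition $\mathrm{Ad}(g)\mathfrak n_\Theta\subset\mathfrak h$ is Zariski closed in $gP$, so it holds on all of $S$.

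By Steps 2 and 3, $\mathfrak h$ contains the nilradicals of two opposite proper parabolic subalgebras. These generate a non-zero ideal, so $\mathfrak h=\mathfrak g$. This contradiction proves Theorem B. ∎

## 6. Examples and sharpness

**Groups that are not transverse.** In $\mathrm{SL}_3(\mathbb R)$ let $a_0=\operatorname{diag}(2,2,1/4)$, and let $b_0$ be a generic loxodromic element. The four flags $\lim_{n\to\pm\infty}a_0^nb_0^{\pm}$ are opposite to both $b_0^+$ and $b_0^-$. Take a small neighbourhood $V$ of these four flags and a much smaller neighbourhood $U$ of $\{b_0^+,b_0^-\}$.

For large $N$, the elements $a=a_0^N$ and $b=b_0^N$ satisfy $a^nU\subset V$ and $b^nV\subset U$ for all $n\ne0$. By ping-pong, $\Gamma=\langle a,b\rangle$ is discrete and $\Lambda\subset\overline U\cup\overline V\neq\mathcal F$.

The group is Zariski dense. Indeed, the Lie algebra of its Zariski closure contains the Cartan subalgebra determined by $b_0$. It also contains $\log a_0$, all of whose root components are non-zero. The powers $a^{\pm n}$ show that $\Gamma$ is not $\theta$-regular for any non-empty $\theta$. Nevertheless, Theorem A(b) applies with $\theta=\Pi$.

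Similarly, let $G=\mathrm{SO}^\circ(p,q)$ with $2\le p<q$. Theorem A(c) applies on the quadric of isotropic lines whenever the limit set there contains no projective line. This covers every Zariski dense discrete subgroup preserving a properly convex open subset of $\mathbb P(\mathbb R^{p+q})$.

**A hypothesis on the limit set is needed in Theorem A(c).** Let $\Gamma=\mathrm{Sp}_4(\mathbb Z)$ act on $\mathcal F_\theta=\mathbb P^3(\mathbb R)$. For $s>4$, the measure
$$\sum_{v\in\mathbb Z^4\text{ primitive}}\|v\|^{-s}\delta_{[v]}$$
is finite and atomic, and it is conformal after normalization. Its Poincaré series is $\sum_\gamma\|\gamma\|^{-s}$. This diverges for $s\le6$, because $\#\{\gamma:\|\gamma\|\le T\}\asymp T^6$ by lattice point counting [DRS].

**Simplicity is needed in Theorem B.** Let $\Gamma=\mathrm{SL}_2(\mathbb Z)\times\Gamma_2<\mathrm{SL}_2(\mathbb R)^2$, with $\Gamma_2$ a Schottky group. Then $\mathrm i=\mathrm{id}$ and $\Lambda\ne\mathcal F$. Take the analogous atomic measure on the first circle, with $s>2$, and the Patterson–Sullivan measure of $\Gamma_2$ on the second. Their product is conformal and of divergence type, and it charges $\{\infty\}\times\mathbb P^1(\mathbb R)$.
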